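\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{question*}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\smallskip\noindent{\sf #1}}

\begin{document}

\title{Shellability of eigenspace posets of reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every complex reflection group $W$ and every root of unity $\zeta$, the poset of $\zeta$-eigenspaces of the elements of $W$ is shellable. This answers a question of Miller, whose theorem left out the Weyl groups of types $E_6$, $E_7$ and $E_8$. We obtain CL-shellings except when $\zeta$ has order $4$ and $W$ has a factor of type $E_8$, where a different construction gives an ordinary shelling. We also show, without the classification, that the eigenspace poset of any reflection coset is homotopy Cohen--Macaulay.
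\end{abstract}

\maketitle

\section{Main question and results}\label{sec:intro}

Let $W\subset\GL(V)$ be a finite group generated by reflections of an $n$-dimensional complex vector space $V$. If $\gamma\in\GL(V)$ has finite order and normalizes $W$, then $\gamma W$ is called a \emph{reflection coset}. For a root of unity $\zeta$, write $V(g,\zeta)=\ker(g-\zeta)$ and order the set
\[
E(\gamma W,\zeta)=\{V(g,\zeta)\ :\ g\in\gamma W\}
\]
by reverse inclusion. The case of main interest is $\gamma=1$. The poset $E(W,1)$ is the intersection lattice of the reflection arrangement, but in general there are many inclusion-maximal eigenspaces.

\begin{example*}
Let $W$ be the Weyl group of type $E_8$. The maximal members of $E(W,i)$ have dimension $4$, and they correspond to the $15120$ elements $J\in W$ with $J^2=-1$.
\end{example*}

Lehrer and Taylor~\cite[Appendix C]{LT} proposed studying the topology of these posets, and Miller~\cite[Question A]{Miller} asked the following. Here $\widehat P$ denotes $P$ with a new bottom and a new top adjoined.

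\begin{question*}[Miller]
Is $E(W,\zeta)$ always homotopy Cohen--Macaulay (the \emph{weak version})? Is $\widehat{E(W,\zeta)}$ always CL-shellable (the \emph{strong version})?
\end{question*}

Shellability lies between these two properties. Miller~\cite[Theorem 1.1]{Miller} proved the strong version for the groups $G(m,p,n)$ and $G_4,\ldots,G_{34}$. This leaves the five cases in Table~\ref{tab:cases}, for the first of which he also reports an ordering found by machine. Koonin~\cite{Koonin1} proved that $E(W,\zeta)$ is always Cohen--Macaulay over $\mathbb Z$, using the classification and computer calculations of homology. He obtained the same conclusion for cosets of imprimitive groups~\cite{Koonin2}. This homological property implies neither version of the question.

Our first result removes the restriction on $W$.

\begin{theorem}\label{thm:shell}
Let $W$ be any complex reflection group and let $\zeta$ be a primitive $d^{\text{th}}$ root of unity. Then $E(W,\zeta)$ is shellable. Moreover, $\widehat{E(W,\zeta)}$ is CL-shellable, except possibly when $d=4$ and $W$ has an irreducible factor of type $E_8$.
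\end{theorem}

\begin{table}[hbt]
\centering
\begin{tabular}{lccll}
\toprule
Type & $d$ & Maximal dimension & Conclusion & Proof\\
\midrule
$E_6$ & $2$ & $4$ & CL-shellable & Proposition~\ref{prop:real}\\
$E_6$ & $3$ & $3$ & CL-shellable & Proposition~\ref{prop:three}\\
$E_7$ & $3,6$ & $3$ & CL-shellable & Proposition~\ref{prop:seven}\\
$E_8$ & $3,6$ & $4$ & CL-shellable & Proposition~\ref{prop:three}\\
$E_8$ & $4$ & $4$ & shellable & Theorem~\ref{thm:four}\\
\bottomrule
\end{tabular}
\medskip
\caption{The cases not covered by \cite[Theorem 1.1]{Miller} or by a dimension argument.}\label{tab:cases}
\end{table}

All five cases are treated by hand; for the other irreducible groups we quote Miller's theorem. We do not decide whether the poset in the last row is CL-shellable, so the strong version remains open for this one irreducible pair $(W,d)$.

Our second result proves the weak version uniformly, and for all cosets.

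\begin{theorem}\label{thm:hcm}
For every reflection coset $\gamma W$ and every root of unity $\zeta$, the poset $E(\gamma W,\zeta)$ is homotopy Cohen--Macaulay.
\end{theorem}

The proof observes that the union of the eigenspaces is a complete intersection and applies a connectivity theorem of Hamm.

One special coset has been studied separately. If $\gamma$ exchanges the factors of $W\times W$, then $E(\gamma(W\times W),1)$ is the poset of cosets of parabolic subgroups of $W$. Douvropoulos and Josuat-Verg\`es~\cite{DJV} proved that it is Cohen--Macaulay when $W$ is real. Dufresne and Jeffries~\cite{DJ} used local cohomology to relate its homology to the number of equations defining the arrangement, which is a precedent for our use of Hamm's theorem. They also state a shellability theorem for that poset, which we do not use.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta(P)$ for the complex of chains of a finite poset $P$, including the empty chain. The poset is \emph{homotopy Cohen--Macaulay} if every link in $\Delta(P)$, of dimension $m$ say, is $(m-1)$-connected. A bounded graded poset is \emph{CL-shellable} if and only if it admits a recursive atom ordering, and it is then shellable~\cite{BW1}. Geometric lattices are CL-shellable. Adjoining a further top element affects none of these properties. See~\cite{Bjorner} for background.

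We shall assemble shellings from pieces that are not complexes.

\begin{definition}
A family $\Sigma$ of finite sets is \emph{shellable of rank $m$} if it is a disjoint union of Boolean intervals $[R_1,F_1],\ldots,[R_t,F_t]$ with all $|F_j|=m$, such that no member of an interval is a subset of a member of an earlier interval.
\end{definition}

For a pure simplicial complex this is the usual notion~\cite[Part I, \S2]{BW2}. We use three elementary rules.
\begin{enumerate}[(S1)]
\item Let $\Sigma$ be a disjoint union of families $\Sigma^1,\ldots,\Sigma^t$, each shellable of rank $m$. If no member of a family is a subset of a member of an earlier family, then $\Sigma$ is shellable of rank $m$.
\item If $\Sigma$ and $\Sigma'$ are shellable families on disjoint ground sets, then so is their join $\Sigma*\Sigma'=\{c\cup c':c\in\Sigma,\ c'\in\Sigma'\}$, and the ranks add.
\item Let $G$ be a connected graph with an edge, regarded as a simplicial complex. Then $G$ is shellable of rank $2$, and so is $G\setminus G_0$ for any subcomplex $G_0$ that contains a vertex.
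\end{enumerate}
For (S1) concatenate the lists of intervals, and for (S2) order pairs of intervals lexicographically. For (S3) add the edges one at a time, always choosing an edge with an endpoint already present.

The next lemma is the standard labeling argument for products (compare~\cite[Part II, \S10]{BW2}). We include it because our posets have no bottom element.

\begin{lemma}\label{lem:product}
If $P$ and $Q$ are pure shellable posets with top elements, then $P\times Q$ is shellable.
\end{lemma}

\begin{proof}
Choose shellings of $\Delta(P)$ and $\Delta(Q)$ in which no $R_j$ contains the top element. Sort the chains of $P\times Q$ by the pair of intervals that contain their two projections, and order these pairs lexicographically. By (S1) it suffices to treat one pair $[R,F]$, $[R',F']$, where $F=\{p_0<\cdots<p_k\}$ and $F'=\{q_0<\cdots<q_l\}$.

Put $a_0=b_0=0$. Choose distinct nonzero reals $a_1,\ldots,a_k,b_1,\ldots,b_l$ such that $a_j>a_{j+1}$ exactly when $p_j\in R$, and $b_j>b_{j+1}$ exactly when $q_j\in R'$. Give a maximal chain $m$ of $F\times F'$ the word that starts with $0$ and then records $a_j$ for a step into $p_j$ and $b_j$ for a step into $q_j$. Let $D(m)\subseteq m$ consist of the elements at which this word descends.

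A chain $c\subseteq m$ cuts the word into segments, and the set of letters in each segment depends only on $c$. We have $D(m)\subseteq c$ exactly when every segment increases. Such an $m$ exists exactly when the $a$'s increase and the $b$'s increase within each segment, that is, when the projections of $c$ contain $R$ and $R'$. In that case $m$ is unique, and it is the lexicographically first maximal chain containing $c$. So the intervals $[D(m),m]$, taken in lexicographic order, shell the family.
\end{proof}

\section{General reductions}\label{sec:general}

Fix $\gamma W$ and $\zeta$, and a Hermitian inner product invariant under the finite group $\langle\gamma,W\rangle$. We call the members of $E(\gamma W,\zeta)$ \emph{flats}. The words \emph{maximal}, \emph{largest} and \emph{smallest} always refer to inclusion.

\begin{theorem}[Springer {\cite[\S\S3, 6]{Springer}}; see also {\cite[Theorem 12.19]{LT}}]\label{thm:springer}
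The maximal flats have a common dimension $a$ and are permuted transitively by $W$. Their union is the common zero set of $n-a$ homogeneous basic invariants of $W$. If $\gamma=1$, then $a$ is the number of degrees of $W$ divisible by the order of $\zeta$.
\end{theorem}

Put $\codim x=a-\dim x$, and call a flat of codimension $1$ a \emph{wall}. Let $\M$ be the set of maximal flats, and let $\M_U$ be the set of those containing a subspace $U$. Two members of $\M$ are \emph{adjacent} if they meet in codimension $1$.

Steinberg's theorem~\cite{Steinberg} says that the pointwise stabilizer $W_U$ is generated by reflections. Consequently the fixed space of an element of $W$ is an intersection of reflecting hyperplanes.

The following lemma is due to Miller~\cite[Theorem 1.2]{Miller} for groups and to Koonin~\cite[Theorem 3.1]{Koonin1} for cosets. We give a direct proof.

\begin{lemma}\label{lem:geometric}
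The flats contained in a flat $x$ are the intersections of $x$ with sets of reflecting hyperplanes, so they form a geometric lattice. The intersection of two flats is a flat.
\end{lemma}

\begin{proof}
Write $x=V(g,\zeta)$, and let $s$ be a reflection whose hyperplane $H$ does not contain $x$. If $gsv=\zeta v$, then $v-sv=v-\zeta g^{-1}v$. The left side lies in the line $H^\perp$ and the right side lies in $x^\perp$, so both vanish. Hence $V(gs,\zeta)=x\cap H$. Both claims now follow from the identity $x\cap V(h,\zeta)=x\cap V(g^{-1}h,1)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U\subseteq V(g,\zeta)$ with $g\in\gamma W$. The flats containing $U$ are the members of $E(gW_U,\zeta)$, and $W_U$ is transitive on $\M_U$. If $E\in\M_U$ and $s\in W_U$ is a reflection, then $sE$ is equal or adjacent to $E$. In particular, $\M_U$ is connected under adjacency.
\end{lemma}

\begin{proof}
The element $g$ acts on $U$ as a scalar, so it normalizes $W_U$. For $h\in\gamma W$ we have $U\subseteq V(h,\zeta)$ if and only if $g^{-1}h\in W_U$. Apply Theorem~\ref{thm:springer} to the reflection coset $gW_U$. Finally, $sE$ contains the intersection of $E$ with the hyperplane of $s$.
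\end{proof}

\begin{definition}
A linear order on a set $N\subseteq\M$ is \emph{good} if for every subspace $U$, each member of $N\cap\M_U$ except the first is adjacent to an earlier member of $N\cap\M_U$.
\end{definition}

By Lemma~\ref{lem:geometric} it is enough to check this when $U$ is a flat.

\begin{lemma}\label{lem:rao}
The recursive atom orderings of $\widehat{E(\gamma W,\zeta)}$ are the good orders on $\M$. If $N\subseteq\M$ has a good order and $x$ is a flat lying in a member of $N$, then the flats that properly contain $x$ and lie in a member of $N$ form a poset whose order complex is shellable of rank $\codim x$.
\end{lemma}

\begin{proof}
Consider a bounded graded poset in which the interval above each atom is a geometric lattice. An ordering $E_1,E_2,\ldots$ of its atoms is recursive if and only if the following holds: whenever $j<k$ and $y$ lies above $E_j$ and $E_k$, some cover of $E_k$ that is weakly below $y$ lies above an atom earlier than $E_k$. This is~\cite[Lemma 3]{Sagan}; see also~\cite[\S6]{Miller}. For flats, it is the condition defining a good order. For the second claim, adjoin $x$ and a bottom element to the poset, and restrict the order to its set of atoms $N\cap\M_x$.
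\end{proof}

Our main tool reduces goodness to codimension $2$. It is a form of Newman's diamond lemma~\cite{Newman}, and we need it for ordered partitions.

Suppose that $\M$ is partitioned into linearly ordered \emph{blocks}. A \emph{descent} of a block $N$ at a flat $x$ is a pair $(E,E')$ of adjacent members of $\M_x$, with $E\in N$ and $E'$ in an earlier block. Its wall is $E\cap E'$. Two descents of $N$ at $x$ are \emph{close} if their walls meet in a flat of codimension at most $2$. They are \emph{linked} if they are joined by a sequence of descents of $N$ at $x$ in which consecutive terms are close. Call $x$ \emph{monotone} if every block meeting $\M_x$, except the first such block, has a descent at $x$. Flats of codimension at most $1$ are always monotone.

\begin{lemma}\label{lem:diamond}
Suppose that every flat of codimension $2$ is monotone, and that any two descents of one block at one flat are linked. Then every flat is monotone. In particular, a linear order on $\M$ is good if the defining condition holds for all flats of codimension $2$.
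\end{lemma}

\begin{proof}
Fix $x$ and consider the blocks that meet $\M_x$. Draw an arrow $N\to N'$ when a descent of $N$ at $x$ ends in $N'$. We show by induction along the order that the directed paths from any block $N$ reach exactly one sink.

Suppose that $N\to N'$ and $N\to N''$ come from close descents, whose walls meet in the flat $F\supseteq x$. Since $F$ is monotone, both $N'$ and $N''$ have directed paths to the first block meeting $\M_F$. By induction they reach the same sink. All descents of $N$ at $x$ are linked, so the inductive step follows.

The blocks of adjacent members of $\M_x$ therefore reach the same sink. As $\M_x$ is connected, there is only one sink, and it must be the first block. For the last claim take the blocks to be singletons. Two walls of one maximal flat always meet in codimension at most $2$, so any two descents are close.
\end{proof}

\begin{proof}[{\bf Reduction of Theorem~\ref{thm:shell} to Table~\ref{tab:cases}}]
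If $W_1,\ldots,W_k$ are the irreducible factors of $W$, then $E(W,\zeta)\cong\prod_jE(W_j,\zeta)$, and the strong version holds for $W$ if it holds for each factor~\cite[\S3]{Miller}. Lemma~\ref{lem:product} gives the same reduction for shellability. By Miller's theorem we may thus assume that $W$ has type $E_6$, $E_7$ or $E_8$.

If $a=n$, there is only one maximal flat. If $a\le2$, then any order in which the connected graph $\M$ is built up one adjacent vertex at a time is good. The degrees of the three groups are
\[
2,5,6,8,9,12;\qquad 2,6,8,10,12,14,18;\qquad 2,8,12,14,18,20,24,30,
\]
so $3\le a<n$ holds only in the cases of Table~\ref{tab:cases}. In types $E_7$ and $E_8$ we have $-1\in W$, so $E(W,\zeta)=E(W,-\zeta)$ and $d=6$ reduces to $d=3$. Finally, $V(g,-i)=V(g^{-1},i)$, so for $d=4$ we may take $\zeta=i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hcm}}\label{sec:hcm}

We use the following theorem, which makes no assumption on singularities.

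\begin{theorem}[Hamm~\cite{Hamm}]\label{thm:hamm}
If $X\subseteq\C^n$ is the common zero set of $k$ homogeneous polynomials of positive degree, then the intersection of $X$ with the unit sphere is $(n-k-2)$-connected.
\end{theorem}

The retraction in the next proof is a special case of the wedge decomposition of Ziegler and \v Zivaljevi\'c~\cite{ZZ}.

\begin{proposition}\label{prop:connected}
Suppose that $0$ is a flat. Then the order complex $\Delta$ of the poset of nonzero flats is $(a-2)$-connected.
\end{proposition}

\begin{proof}
We may assume that $a\geq1$. Let $K$ be the set of unit vectors that lie in some flat. By Theorems~\ref{thm:springer} and~\ref{thm:hamm}, $K$ is $(a-2)$-connected. It suffices to construct maps $\iota:\Delta\to K$ and $\rho:K\to\Delta$ such that $\rho\iota$ is homotopic to the identity.

For each nonzero flat $y$ choose $v_y\in y$ outside all smaller flats. The vectors attached to a chain are linearly independent, so we may let $\iota$ send $\sum t_jy_j$ to the unit vector in the direction of $\sum t_jv_{y_j}$.

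Let $D_y\subseteq\Delta$ be the order complex of the nonzero flats contained in $y$. It is a cone. Triangulate $K$ so that each $K\cap y$ is a subcomplex, and assign to a simplex the cone $D_y$ of the smallest flat $y$ containing it. The carrier lemma~\cite[Lemma 10.1]{Bjorner} gives a map $\rho$ with $\rho(K\cap y)\subseteq D_y$ for all $y$. Both $\rho\iota$ and the identity send a chain with largest member $y$ into $D_y$. By the carrier lemma again, they are homotopic.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:hcm}}]
Each link in the order complex is a join of open intervals of $\widehat{E(\gamma W,\zeta)}$. So it suffices to show that each open interval, of dimension $m$ say, is $(m-1)$-connected.

An interval ending at the adjoined top is empty or a cone. An interval between two flats is an interval of a geometric lattice, by Lemma~\ref{lem:geometric}. Any other interval consists of the flats properly containing some flat $x=V(g,\zeta)$, and has dimension $\codim x-1$. By Lemma~\ref{lem:local} it is isomorphic to the poset of nonzero flats of the coset $gW_x$ acting on $x^\perp$. For this coset $0$ is a flat and the maximal flats have dimension $\codim x$. Now apply Proposition~\ref{prop:connected}.
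\end{proof}

\section{CL-shellable cases of Theorem~\ref{thm:shell}}\label{sec:cl}

From now on $W$ is a real reflection group on a Euclidean space $V_\R$, with complexification $V$ and root system $\Phi$. Write $s_r$ for the reflection in a root $r$. Let $\Phi_x$ be the set of roots orthogonal to a flat $x$, so that $W_x$ is the reflection group of $\Phi_x$.

A closed chamber of a real reflection group meets each orbit exactly once~\cite[\S1.12]{Humphreys}. This has the following consequence.
\begin{enumerate}[(R)]
\item Let $W'\subseteq W$ be generated by reflections and let $v\in V_\R$ be orthogonal to no root. If $u\in V_\R$ does not maximize $\ip{\,\cdot\,}{v}$ on the orbit $W'u$, then $\ip{su}{v}>\ip uv$ for some reflection $s\in W'$.
\end{enumerate}

\subsection{Real eigenvalues}

\begin{proposition}\label{prop:real}
Let $\gamma$ be an orthogonal map of $V_\R$ of finite order that normalizes $W$, and let $\zeta=\pm1$. Then $\widehat{E(\gamma W,\zeta)}$ is CL-shellable.
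\end{proposition}

\begin{proof}
Replacing $\gamma$ by $\zeta\gamma$, assume that $\zeta=1$. We work over $\R$. Let $p_E$ be the orthogonal projection onto $E$. Choose $v$ orthogonal to no root and such that, for each $E\in\M$, the vector $p_Ev$ lies in no flat properly contained in $E$. Order $\M$ by weakly decreasing $\|p_Ev\|$.

Let $x=V(g,1)$ be a flat, and let $C$ be the closed chamber of $W_x$ containing $v$. The coset $gW_x$ contains an element $\sigma$ with $\sigma C=C$. Take $E\in\M_x$ and put $y=p_Ev$.

If $y\notin C$, then some reflection $s\in W_x$ satisfies $\ip{sy}{v}>\ip yv=\|y\|^2$. Hence
\[
\|p_{sE}v\|\ge\ip{sy}{v}/\|y\|>\|y\|,
\]
and $sE$ is an earlier neighbor of $E$ in $\M_x$.

If $y\in C$, write $E=V(w\sigma,1)$ with $w\in W_x$. Then $y$ and $\sigma y$ lie in $C$ and in the same $W_x$-orbit, so $\sigma y=y$. The flat $E\cap V(\sigma,1)$ contains $y$ and therefore equals $E$. By maximality, $E=V(\sigma,1)$.

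Thus at most one member of $\M_x$ has no earlier neighbor in $\M_x$, and the order is good.
\end{proof}

\subsection{Complex structures}\label{sec:complex}

In this subsection $(W,d)$ is $(E_6,3)$, $(E_8,3)$ or $(E_8,4)$, and roots have squared length $2$. Here $a=n/2$, so a maximal flat $E=V(g,\zeta)$ satisfies $V=E\oplus\overline E$ and determines $g$. We identify $\M$ with the set of $g\in W$ satisfying $g^2+g+1=0$ (if $d=3$) or $g^2=-1$ (if $d=4$). The action of $W$ becomes conjugation. The component in $E$ of a real vector $u$ is
\begin{equation}\label{eq:proj}
(gu-\bar\zeta u)/(\zeta-\bar\zeta).
\end{equation}

\begin{lemma}\label{lem:types}
Let $x$ be a flat of codimension $k$. Then $\Phi_x$ has rank $2k$, it is preserved by every $g\in\M_x$, and all $g\in\M_x$ agree on $\Phi_x^\perp$. If $k=2$, then $\Phi_x$ has type $2A_2$ or $D_4$ when $d=3$, and type $4A_1$, $2A_2$ or $D_4$ when $d=4$.
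\end{lemma}

\begin{proof}
Let $g\in\M_x$ have eigenspace $E$. Since $gx=x$, it preserves $\Phi_x$. By Lemma~\ref{lem:geometric} we have $x=E\cap\Phi_x^\perp$. So \eqref{eq:proj} shows that the real vectors orthogonal to $\Phi_x$ are the real parts of the vectors in $x$. They form a space of dimension $n-2k$, on which $g$ is determined by $x$.

The simply laced root systems of rank $4$ are $4A_1$, $A_2+2A_1$, $2A_2$, $A_3+A_1$, $A_4$ and $D_4$. They have $8,10,12,14,20$ and $24$ roots. The group $\langle g\rangle$ acts freely on the roots, so $d$ divides their number. Type $A_4$ is impossible for $d=4$, because its automorphism group $\{\pm1\}\times\mathfrak S_5$ contains no square root of $-1$.
\end{proof}

If $\alpha$ is a root outside $\Phi_x$, then its inner products with $\Phi_x$ lie in $\{0,\pm1\}$. So its projection to the span of a component of $\Phi_x$ is zero or a minuscule weight. A minuscule weight of $A_2$ has a stabilizer of order $2$. In type $D_4$, triality lets us choose orthonormal coordinates in which the roots are $\pm\epsilon_j\pm\epsilon_k$ and a given minuscule weight is $\epsilon_1$. The weights of length $1$ are then the vectors $\pm\epsilon_j$ and $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$.

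Fix $v\in V_\R$ such that $\ip{\,\cdot\,}{v}$ takes distinct values on the roots.

\begin{proposition}\label{prop:three}
If $W$ has type $E_6$ or $E_8$ and $d=3$, then $\widehat{E(W,\zeta)}$ is CL-shellable.
\end{proposition}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_n$ be simple roots. List the elements $g\in\M$ in decreasing lexicographic order of the sequences $(\ip{g\alpha_1}{v},\ldots,\ip{g\alpha_n}{v})$. By Lemma~\ref{lem:diamond} it suffices to check goodness at a flat $F$ of codimension $2$. Let $g\in\M_F$ not be first in $\M_F$.

\case{Case 1.} $\Phi_F$ has type $2A_2$.

Here $g$ rotates each of the two planes of $\Phi_F$. The other members of $\M_F$ are obtained by reversing one or both rotations. Reversing the rotation in the $k$th plane gives a neighbor of $g$, and adds a vector $\delta_k$ to its sequence. Reversing both adds $\delta_1+\delta_2$. One of $\delta_1,\delta_2,\delta_1+\delta_2$ is lexicographically positive, so $\delta_1$ or $\delta_2$ is. This gives an earlier neighbor.

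\case{Case 2.} $\Phi_F$ has type $D_4$.

Let $\alpha$ be the first simple root whose projection $u$ to the span of $\Phi_F$ is nonzero. All $h\in\M_F$ agree on $\alpha-u$ and on the simple roots before $\alpha$. We claim that the vectors $hu$, for $h\in\M_F$, form one orbit of the reflection group $W'=W_F\cap W_\alpha$. This set is stable under $W'$, and $\ip{hu}{u}=-\frac12\ip uu$.

If $u=\alpha$, say $u=\epsilon_1+\epsilon_2$, then $hu$ is one of the eight roots $-\epsilon_j\pm\epsilon_k$ with $j\le2<k$. These form one $W'$-orbit. Otherwise we may take $u=\epsilon_1$, and then $hu=\frac12(-\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$. The elements $h$ are conjugate under $W_F$, which acts trivially on the weight lattice of $\Phi_F$ modulo its root lattice. So the parity of the number of minus signs does not depend on $h$. The four vectors with a given parity form one $W'$-orbit, and the claim follows.

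If $\ip{g\alpha}{v}$ is not as large as possible on $\M_F$, then (R) gives a reflection $s\in W'$ such that $sgs$ is an earlier neighbor of $g$. Otherwise the first member $h$ of $\M_F$ has $hu=gu$. The eigenspaces of $g$ and $h$ then both contain $F$ and the vector \eqref{eq:proj}, which is nonzero and orthogonal to $F$. So $g$ is adjacent to $h$.
\end{proof}

\subsection{Type $E_7$}

\begin{proposition}\label{prop:seven}
If $W$ has type $E_7$ and $d=3$, then $\widehat{E(W,\zeta)}$ is CL-shellable.
\end{proposition}

\begin{proof}
The $56$ minuscule weights $\lambda$ form one $W$-orbit and satisfy $\ip\lambda\lambda=\frac32$. The stabilizer $W_\lambda$ acts on $\lambda^\perp$ as the Weyl group of type $E_6$. Since $a=3$ in both types, the maximal flats of $W_\lambda$ are maximal flats of $W$. By transitivity every $E\in\M$ arises in this way, and $E$ determines $\pm\lambda$ because $E\oplus\overline E=\lambda^\perp$. So $\M$ splits into $28$ blocks, one for each pair $\pm\lambda$.

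Choose $v$ such that $\ip{\,\cdot\,}{v}$ separates the minuscule weights and vanishes on no root. Order the blocks by decreasing $|\ip\lambda v|$, and give each block a good order from Proposition~\ref{prop:three}.

Let $x$ be a flat and let $E\in\M_x$ lie in the block of $\lambda$, where $\ip\lambda v>0$. If this is the first block meeting $\M_x$, the good order on the block gives what we need. Suppose it is not. The blocks meeting $\M_x$ are those of the weights in $W_x\lambda$, so $W_x$ does not fix $\lambda$. Hence some $r\in\Phi_x$ has $\ip r\lambda=1$.

Write $E=V(g,\zeta)$ with $g\in W_\lambda$, and write $r=\frac23\lambda+r'$ with $r'\perp\lambda$. Then $\ip{r'}{r'}=\frac43$ and $r'+gr'+g^2r'=0$. It follows that $r,gr,g^2r$ are pairwise orthogonal roots in $\Phi_x$ with sum $2\lambda$. The product of their reflections sends $\lambda$ to $-\lambda$, so $W_x\lambda=-W_x\lambda$. Therefore $\lambda$ does not maximize $\ip{\,\cdot\,}{v}$ on $W_x\lambda$. By (R) there is a reflection $s\in W_x$ such that $sE$ lies in an earlier block, and $sE$ is adjacent to $E$.
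\end{proof}

\section{The $(E_8,4)$ case of Theorem~\ref{thm:shell}}\label{sec:four}

Let $W$ have type $E_8$ and let $\zeta=i$. We keep the notation of \S\ref{sec:complex}, but write $J$ for a member of $\M$ regarded as an element of $W$. Thus $J^2=-1$ and $\ip{Ju}{u}=0$ for real $u$.

\begin{theorem}\label{thm:four}
The poset $E(W,i)$ is shellable.
\end{theorem}

We order blocks of maximal flats and then shell the chains of each block together, rather than one maximal flat at a time.

\subsection{The blocks}

Fix a root $\alpha$. For each root $\beta\perp\alpha$ put
\[
N_\beta=\{J\in\M\ :\ J\alpha=\beta\}.
\]
These roots $\beta$ form a system of type $E_7$ and a single $W_\alpha$-orbit. Order the blocks $N_\beta$ by decreasing $\ip\beta v$. Note that $N_\beta=\M_{\C z}$ for $z=\alpha-i\beta$.

Given $\beta$, we can choose standard coordinates for $E_8$ in which $\alpha=e_7+e_8$ and $\beta=e_8-e_7$. Put $\E=\{\pm e_1,\ldots,\pm e_6\}$. Then $J\in N_\beta$ means that $Je_7=e_8$ and $Je_8=-e_7$. Such a $J$ sends the root $e_8+e$ to the root $-e_7+Je$, so it permutes $\E$. Conversely, a signed permutation of $e_1,\ldots,e_8$ with square $-1$ has exactly four sign changes, so it lies in $W$. The members of $N_\beta$ are therefore the spaces $\C z\oplus E'$ with $E'$ maximal in $E(G(2,1,6),i)$. By Miller's theorem and Lemma~\ref{lem:rao}, \emph{each block has a good order}.

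A wall $H$ has a root system of rank $2$ containing orthogonal roots $r$ and $Jr$, so $\Phi_H$ has type $2A_1$. Hence $H$ lies in exactly two maximal flats, $J$ and $s_rJs_r$, which differ by a sign on the plane of $r$ and $Jr$.

Let $J\in N_\beta$. Replacing $r$ by $Jr$ rotates the pair $(\ip r\alpha,\ip r\beta)$ through a right angle. So each wall of $J$ is cut out by a root $r$ of one of two kinds, and we compute
\begin{equation}\label{eq:move}
s_rJs_r\alpha=
\begin{cases}
s_r\beta&\text{if }\ip r\alpha=0,\\
\beta-r-Jr&\text{if }\ip r\alpha=\ip r\beta=1.
\end{cases}
\end{equation}
The roots of the second kind are $r=e_8-e$ with $e\in\E$, and for these $\beta-r-Jr=e+Je$.

Call $r\in\Phi_x$ a \emph{lowering root} for $\beta$ at $x$ if $r\perp\alpha$ and $\ip{s_r\beta}{v}>\ip\beta v$. In that case $(E,s_rE)$ is a descent for \emph{every} $E\in N_\beta\cap\M_x$. By (R), a lowering root exists unless $\beta$ comes first in its orbit under $W_x\cap W_\alpha$.

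\begin{lemma}\label{lem:monotone}
Every flat $F$ of codimension $2$ is monotone.
\end{lemma}

\begin{proof}
Let $u$ be the projection of $\alpha$ to the span of $\Phi_F$. Put $W'=W_F\cap W_\alpha$ and $B=\{J\alpha:J\in\M_F\}$. The vector $J\alpha-Ju$ is constant on $\M_F$. If $B$ is a single $W'$-orbit, then lowering roots supply the required descents. In particular we may assume that $u\neq0$.

\case{Case 1.} $\Phi_F$ has type $4A_1$.

Write $J\in\M_F$ as $J_0+J_1+J_2$, where $J_1$ and $J_2$ are its parts on the two $J$-stable planes spanned by roots of $\Phi_F$. Then $\M_F=\{J_0\pm J_1\pm J_2\}$. If $J$ is not in the first block, then $\ip{J_k\alpha}{v}<0$ for $k=1$ or $k=2$. Changing the sign of $J_k$ gives a descent.

\case{Case 2.} $\Phi_F$ has type $D_4$.

If $\alpha\notin\Phi_F$, take $u=\epsilon_1$. Then $Ju$ is a weight of length $1$ orthogonal to $u$, so it is one of $\pm\epsilon_2,\pm\epsilon_3,\pm\epsilon_4$. These form one $W'$-orbit.

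If $\alpha\in\Phi_F$, then two distinct roots $\beta,\beta'\in B$ are opposite or orthogonal. We show that any $J\in N_\beta\cap\M_F$ has a neighbor in $N_{\beta'}\cap\M_F$. If $\beta'=-\beta$, take $r=\beta$ in \eqref{eq:move}. Otherwise $\alpha,\beta,\beta',J\beta'$ are four pairwise orthogonal roots of $D_4$, so $r=\frac12(\alpha+\beta-\beta'+J\beta')$ lies in $\Phi_F$. Then $r+Jr=\beta-\beta'$, and \eqref{eq:move} applies.

\case{Case 3.} $\Phi_F$ has two components $R_1,R_2$ of type $A_2$.

Each $J\in\M_F$ exchanges $R_1$ and $R_2$, since $A_2$ has no orthogonal roots. It is determined by the map $R_1\to R_2$ that it induces. So $\M_F$ has six members, and $W(R_2)\cong\mathfrak S_3$ acts simply transitively on them. Write $u=u_1+u_2$ according to the components. If $u_2=0$, then $W(R_2)\subseteq W'$ and $B$ is one orbit. The case $u_1=0$ is symmetric.

Otherwise $u_1$ and $u_2$ are minuscule, and $W'=\langle s_{r_1},s_{r_2}\rangle$ for roots $r_k\in R_k$. Exactly two members $J$ and $J'=s_{r_2}Js_{r_2}$ of $\M_F$ send $r_1$ to $\pm r_2$. They lie in the same block $N_{\beta_0}$, because $r_2$ is orthogonal to $\alpha$ and to $J\alpha$. The group $W'$ acts freely, hence transitively, on the other four members. Each of those four is adjacent to $J$ or $J'$, since every element of $\mathfrak S_3$ is a reflection or a reflection times $s_{r_2}$.

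Thus $B$ consists of $\beta_0$ and one further $W'$-orbit, and every other block meeting $\M_F$ is joined to $N_{\beta_0}$ by an edge of $\M_F$. These edges and the lowering roots supply all the required descents.
\end{proof}

\begin{lemma}\label{lem:linked}
Any two descents of a block $N_\beta$ at a flat $x$ are linked.
\end{lemma}

\begin{proof}
We identify a descent with its wall, and put $N=N_\beta\cap\M_x$. This set is connected by Lemma~\ref{lem:local}. Two walls meet in codimension at most $2$ in each of the following situations:
\begin{enumerate}[(a)]
\item they lie in the same maximal flat;
\item they are $E\cap r^\perp$ and $E'\cap r^\perp$, with $E$ and $E'$ adjacent;
\item they are $H$ and $sH$, with $s$ a reflection.
\end{enumerate}

Suppose that there is a lowering root $r$. The descents $E\cap r^\perp$ with $E\in N$ are linked by (b), and every descent is close to one of them by (a).

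Now suppose that there is no lowering root. Put
\[
S=\{e\in\E:e_8-e\in\Phi_x\},\qquad T=\{f\in\E:e_7+f\in\Phi_x\},
\]
so that $JS=T$ for all $J\in N$. By \eqref{eq:move}, the descents are the walls $V(J,i)\cap(e_8-e)^\perp$ with $J\in N$, $e\in S$ and $\ip{e+Je}{v}>\ip\beta v$. Call $(e,Je)$ the \emph{label} of such a descent.

The elements $J\in N$ with $Je=f$ form the connected set $\M_U$, where $U=x+\C z+\C(e-if)$. So descents with the same label are linked by (b). It remains to link every descent to one with a fixed label.

Consider a descent with label $(e,f)$. Let $e'\in S\setminus\{\pm e,\pm f\}$ satisfy $\ip{e'}{v}>\ip ev$. The reflection $s_{e-e'}$ fixes $x$, $\alpha$, $\beta$ and $f$, and it carries the descent to a descent with label $(e',f)$. These two are close by (c). In the same way we may replace $f$ by any $f'\in T\setminus\{\pm e,\pm f\}$ with $\ip{f'}{v}>\ip fv$.

\case{Case 1.} $\alpha\notin\Phi_x$.

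The span of $\Phi_x$ is $J$-stable, so it contains none of $\alpha,\beta,e_7,e_8$. Therefore neither $S$ nor $T$ contains two opposite vectors, and $S$ is disjoint from $T\cup-T$. At most two replacements bring any label to $(e^*,f^*)$, where $e^*$ and $f^*$ maximize $\ip{\,\cdot\,}{v}$ on $S$ and on $T$.

\case{Case 2.} $\alpha\in\Phi_x$.

Now $e_7,e_8\perp x$, and $S=T=\{e\in\E:e\perp x\}$. Let $e^*$ maximize $\ip{\,\cdot\,}{v}$ on $S$, and let $f^*$ maximize it on $S\setminus\{\pm e^*\}$.

Given a descent from $J$ with label $(e,f)$, let $\tilde J=s_{e+f}Js_{e+f}\in N$. The eight ordered pairs of orthogonal vectors in $\{\pm e,\pm f\}$ are the pairs $(e',Je')$ and $(e',\tilde Je')$ with $e'\in\{\pm e,\pm f\}$. The corresponding walls all contain the $2$-dimensional flat $V(J,i)\cap\{e_7,e_8,e,f\}^\perp$. So our descent is close to one whose label $(e',f')$ satisfies $\ip{e'}{v}>\ip{f'}{v}>0$; this wall is a descent because $\ip{e'+f'}{v}\ge\ip{e+f}{v}$.

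If $e'\ne e^*$, then $e^*\notin\{\pm e',\pm f'\}$, and we replace $e'$ by $e^*$. If then $f'\neq f^*$, we replace $f'$ by $f^*$.
\end{proof}

By Lemma~\ref{lem:diamond}, every flat is monotone.

\subsection{Shelling one block}

Fix $\beta$. In this subsection we consider only flats that lie in some member of $N_\beta$. Call such a flat \emph{old} if it also lies in a member of an earlier block, and \emph{new} otherwise. A flat contained in an old flat is old, and a flat containing $z$ is new. The old walls containing $x$ are the descents of $N_\beta$ at $x$. So monotonicity gives:
\begin{equation}\label{eq:old}
\text{every old flat lies in an old wall.}
\end{equation}

Let $Q_x$ be the poset of these flats that properly contain $x$. Let $\Sigma_x$ be the family of chains $c$ in $Q_x$ such that the largest member of $c\cup\{x\}$ is new.

\begin{proposition}\label{prop:block}
The family $\Sigma_x$ is shellable of rank $\codim x$.
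\end{proposition}

\begin{proof}
We use induction on $\codim x$, and put $N=N_\beta\cap\M_x$.

\case{Case 1.} $x$ is new.

Then $\Sigma_x=\Delta(Q_x)$. Apply Lemma~\ref{lem:rao} to a good order on $N_\beta$.

\case{Case 2.} $x$ is old and there is a lowering root $r$ at $x$.

Every member of $Q_x$ contained in $r^\perp$ is old. So each chain in $\Sigma_x$ has a smallest member $y$ that is not contained in $r^\perp$. The chains with a given $y$ form the join
\[
\Sigma_y*\{\{y\}\}*\Delta\bigl(\{y'\in Q_x:y'\subseteq y\cap r^\perp\}\bigr).
\]
The first factor is shellable of rank $\codim y$ by induction. The last factor is the order complex of a geometric lattice with one end removed, so it is shellable of rank $\dim y-\dim x-1$. By (S2) the join is shellable of rank $\codim x$. Passing to a subchain within $\Sigma_x$ either keeps $y$ or enlarges it. So (S1) applies if we list the flats $y$ by weakly decreasing dimension.

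\case{Case 3.} $x$ is old and there is no lowering root at $x$.

The flat $x$ is not maximal. Also $x\ne0$, because all the roots indexing blocks lie in one $W_\alpha$-orbit. If $\codim x=1$, then $N$ has one member $E$ and $\Sigma_x=\{\{E\}\}$. If $\codim x=2$, then $\Delta(Q_x)$ is a connected graph, and $\Sigma_x$ is the complement of a subcomplex that contains a vertex by \eqref{eq:old}. So (S3) applies.

Assume from now on that $\codim x=3$. Then $Q_x$ consists of the members of $N$, of walls, and of $2$-dimensional flats, which we call \emph{ridges}. Two distinct walls of $Q_x$ in the same member of $N$ meet in a ridge. Call a wall \emph{vertical} if it contains $z$, or equivalently if it lies in two members of $N$. The vertical walls are new, and they are the edges of the connected graph $N$. If a ridge $p$ with $z\notin p$ lies in two distinct members $E,E'$ of $N$, then
\begin{equation}\label{eq:vertical}
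E\cap E'=p+\C z\ \text{ is a vertical wall.}
\end{equation}

We build $\Delta(Q_x)$ from the subcomplex of chains of old flats, whose complement is $\Sigma_x$. At each step the added faces will form a shellable family of rank $3$ and the result will be a complex. The proposition then follows from (S1).

\smallskip
\emph{The old walls.} Let $N^1$ be the set of members of $N$ that contain an old wall of $Q_x$. It is nonempty by \eqref{eq:old}. For $E\in N^1$, let $G_E$ be the order complex of the members of $Q_x$ lying in old walls of $E$. This is a connected graph with an edge. We add the families $\{\{E\}\}*G_E$ one after another.

Call the old walls \emph{treated}. By \eqref{eq:old}, the complex $K$ built so far is generated by the triangles $\{E,H,p\}$ of $\Delta(Q_x)$ whose wall $H$ is treated. We keep this description of $K$ while treating the remaining walls one at a time.

\smallskip
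\emph{The order of the remaining walls.} Call an edge $EE'$ of $N$ a \emph{bridge} if some ridge lies both in an old wall of $E$ and in an old wall of $E'$. By Lemma~\ref{lem:linked} and \eqref{eq:vertical}, the set $N^1$ is connected by bridges.

Starting at a member of $N^1$, grow a spanning tree of $N$ one leaf at a time, first exhausting $N^1$ by means of bridges. Treat the edges of the tree in this order, then the other vertical walls, and finally the new walls that are not vertical.

\smallskip
\emph{Treating a wall $H$.} The link $\Lambda$ of $H$ in $\Delta(Q_x)$ is a complete bipartite graph. One side consists of the ridges in $H$, and the other of the one or two members of $N$ containing $H$. Put $\Lambda^0=\Lambda\cap K$. The faces to be added are
\[
\{\{H\}\}*\Lambda^0\qquad\text{followed by}\qquad\{\varnothing,\{H\}\}*(\Lambda\setminus\Lambda^0).
\]
By (S1)--(S3) it suffices to show that $\Lambda^0$ is a connected graph with an edge. This follows from three observations.

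\begin{enumerate}[(i)]
\item \emph{Every maximal flat $E$ in $\Lambda^0$ lies on an edge of $\Lambda^0$.} Indeed, $E$ contains a treated wall, and that wall meets $H$ in a ridge.

\item \emph{Every ridge $p$ in $\Lambda^0$ lies on an edge of $\Lambda^0$.} We have $p\subset H'\subset E'$ with $H'$ treated and $E'\in N$. If $H\subset E'$, we are done. Assume otherwise, and let $E\in N$ contain $H$.

If $z\notin p$, then $E\cap E'=p+\C z$ is a vertical wall different from $H$. It follows that $H$ is not vertical, so $E\cap E'$ has been treated, and $\{E,p\}\in K$.

If $z\in p$, then $p=x+\C z$, and both $H$ and $H'$ are vertical. By our choice of order, one of the maximal flats containing $H$ contains a treated vertical wall. That wall contains $p$.

\item \emph{$\Lambda^0$ contains a maximal flat, and if it contains two, then they have a common neighbor in $\Lambda^0$.} If $H$ is a bridge in the tree, use the ridge from the definition of a bridge. If $H$ is a later edge of the tree, then exactly one of its ends lies in $K$. If $H$ is any other vertical wall, then each of its ends contains an edge of the tree, and $x+\C z$ is a ridge joined to both ends. If $H$ is not vertical, then it lies in only one member of $N$, and by this stage all of $N$ lies in $K$.
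\end{enumerate}
When every wall has been treated, $K=\Delta(Q_x)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:four}}]
Assign each chain of nonzero flats to the first block that has a member containing all flats of the chain. The chains assigned to $N_\beta$ form its family $\Sigma_0$, which is shellable of rank $4$ by Proposition~\ref{prop:block}. A subchain is assigned to the same block or to an earlier one. By (S1) the order complex of the nonzero flats is shellable, and $\Delta(E(W,i))$ is a cone over it.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:shell}}]
By the reduction in \S\ref{sec:general}, only the cases in Table~\ref{tab:cases} need to be considered. They are covered by Propositions~\ref{prop:real}, \ref{prop:three} and~\ref{prop:seven} and Theorem~\ref{thm:four}.
\end{proof}

\end{document}
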